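\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\res}{res}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}

\begin{document}

\title[A global Goldberg-Sachs theorem]{A global Goldberg-Sachs theorem for paraHermitian 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a compact real-analytic paraHermitian 4-manifold with $P$-anti-invariant Ricci tensor is paraK\"ahler. More generally, a totally null foliation of rank two on a compact real-analytic neutral 4-manifold is proved to be parallel whenever the Ricci tensor vanishes on its leaves. A smooth counterexample to the latter statement is given on the 4-torus.
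\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We consider 4-manifolds with a metric of signature $(2,2)$ which are foliated by totally null surfaces. A paraHermitian 4-manifold $(M,g,P)$ carries two such foliations, tangent to the eigenbundles $T^\pm M$ of $P$. Its fundamental form $F$ and its Lee form $\theta$ are related by $dF=\theta\wedge F$.

The paraHermitian Goldberg-Sachs theorem of Ivanov and Zamkovoy \cite[Theorem 1.1]{IZ}, modelled on \cite{AG}, states that the conditions $d\theta^+=0$, $W_2^+=0$ and $(\delta W^+)^-=0$ are equivalent. They hold when the Ricci tensor is $P$-anti-invariant, in particular for Einstein metrics \cite[Corollary 1.2]{IZ}. Sharp local versions for a single foliation were obtained by Gover, Hill and Nurowski \cite{GHN}. Law and Matsushita \cite{LM} showed that a null foliation for which $W^+$ is degenerate in this way becomes parallel after a local conformal change. It need not be parallel for the given metric, even an Einstein one, as the expanding spaces of Pleba\'nski and Robinson \cite{PR} show.

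We prove that on a compact analytic manifold the conclusion $d\theta^+=0$ can be improved to $\theta=0$.

\begin{thm}\label{main}
Let $(M,g,P)$ be a compact real-analytic paraHermitian 4-manifold. Then the following are equivalent:
\begin{enumerate}
\item[a)] $\Ric(PX,PY)=-\Ric(X,Y)$ for all $X,Y$;
\item[b)] $\theta=0$;
\item[c)] $(g,P)$ is paraK\"ahler.
\end{enumerate}
\end{thm}

In fact each of the two foliations can be treated by itself.

\begin{thm}\label{one}
Let $(M,g)$ be a compact real-analytic neutral 4-manifold and let $N$ be a real-analytic integrable distribution of totally null 2-planes. Then $\Ric(X,Y)=0$ for all $X,Y\in N$ if and only if $N$ is parallel.
\end{thm}

\begin{co}\label{ein}
If the metric in Theorem~\ref{one} is Einstein, then it is Ricci flat and $N$ is parallel. In particular, every compact real-analytic paraHermitian Einstein 4-manifold is Ricci flat and paraK\"ahler.
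\end{co}

This is the counterpart of LeBrun's theorem \cite{Le} that a compact Hermitian Einstein surface is K\"ahler, apart from the Page and the Chen-LeBrun-Weber metrics. Here there are no exceptions. Analyticity is automatic for Riemannian Einstein metrics, but it is a restriction in neutral signature, and it cannot be removed from Theorem~\ref{one}.

\begin{thm}\label{smooth}
The 4-torus admits a smooth neutral metric and a smooth integrable distribution $N$ of totally null 2-planes such that $\Ric|_{N\times N}=0$ and $N$ is not parallel.
\end{thm}

We do not know whether Theorem~\ref{main} and Corollary~\ref{ein} remain true for smooth structures.

The proof of Theorem~\ref{one} rests on an explicit primitive of the volume form, defined wherever $N$ fails to be parallel. It was suggested by the theorem of Goldman and Hirsch \cite{GH} that the holonomy of a compact affine manifold with parallel volume preserves no proper affine subspace. The primitive has poles, and most of the work consists in showing that they contribute nothing to Stokes' formula. Principal values dispose of all but finitely many compact leaves. At these leaves the contribution is governed by the residues of a closed meromorphic 1-form in two variables, and we prove that the relevant residues vanish.

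\section{Preliminaries}

Manifolds are connected and without boundary, and $\nabla$ is the Levi-Civita connection. Let $N=N^\perp$ be an integrable totally null distribution on a neutral 4-manifold. Since $TM/N\cong N^*$, the manifold is orientable. We denote its volume form by $\vol$.

By the Koszul formula $g(\nabla_ZX,Y)=0$ for sections $X,Y,Z$ of $N$. As $N$ has rank two, there is a unique $\alpha\in\Gamma(N^*)$, the \emph{expansion} of $N$, such that
\begin{equation}\label{alpha}
g(\nabla_ZX,Y)=\alpha(X)g(Y,Z)-\alpha(Y)g(X,Z),\qquad X,Y\in\Gamma(N),\ Z\in TM.
\end{equation}
Thus $N$ is parallel exactly when $\alpha=0$. On a paraHermitian manifold, evaluation of $dF=\theta\wedge F$ on $(X,Y,Z)$ shows that the expansion of $T^\pm M$ is the restriction of $\frac12\theta$.

The formula $D_XY=(\Lie_XY^\flat)^\sharp$ defines a flat connection on $N$ along the leaves. The gradients of local first integrals of $N$ are $D$-parallel. From \eqref{alpha} we get
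\begin{equation}\label{D}
D_XY=\nabla_XY+\alpha(X)Y-\alpha(Y)X .
\end{equation}
For $Y\in\Gamma(N)$ the endomorphism $\nabla Y$ preserves $N$, and \eqref{alpha} also gives
\begin{equation}\label{eig}
\text{the eigenvalues of $\nabla Y$ on $TM/N$ are $0$ and $\alpha(Y)$.}
\end{equation}
We use the standard identity, valid for any vector field,
\begin{equation}\label{boch}
\dv\bigl(\nabla_YY-(\dv Y)Y\bigr)=\Ric(Y,Y)+\tr(\nabla Y\circ\nabla Y)-(\dv Y)^2 .
\end{equation}
If $Y$ is $D$-parallel, the eigenvalues of $\nabla Y$ on $N$ are again $0$ and $\alpha(Y)$, by \eqref{D}. Therefore
\begin{equation}\label{ric}
\nabla_YY=0,\qquad \dv Y=2\alpha(Y),\qquad \Ric(Y,Y)=-2Y(\alpha(Y))-2\alpha(Y)^2 .
\end{equation}
In particular $\Ric$ vanishes on $N$ if $N$ is parallel. \emph{From now until the end of the proof of Theorem~\ref{one} we assume that $\Ric|_{N\times N}=0$.}

The next lemma is a form of the local Goldberg-Sachs theorem \cite{IZ,GHN}. We include the short proof.

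\begin{lem}\label{gs}
For $X,Y\in N$ we have $(\nabla_X\alpha)Y=(D_X\alpha)Y=-\alpha(X)\alpha(Y)$.
\end{lem}

\begin{proof}
The first equality follows from \eqref{D}. Let $q_1,q_2$ be independent first integrals, and put $Y_i=\grad q_i$ and $a_i=\alpha(Y_i)$. By \eqref{ric} there is a function $\varepsilon$ with
$$Y_ia_i=-a_i^2,\qquad Y_1a_2=-a_1a_2+\varepsilon,\qquad Y_2a_1=-a_1a_2-\varepsilon .$$
By \eqref{D} we have $[Y_1,Y_2]=2(a_2Y_1-a_1Y_2)$. Applied to $a_1$ and $a_2$, this gives $Y_i\varepsilon=-5a_i\varepsilon$. Applied to $\varepsilon$, it then gives $10\varepsilon^2=0$.
\end{proof}

Hence $\alpha$ is closed on the leaves. Fix a transversal disc $\Delta$ with coordinates $q=(q_1,q_2)$, extended as first integrals. Let $H$ satisfy $d\log H=\alpha$ on the leaves and $H=1$ on $\Delta$. By the lemma and \eqref{D}, the functions $U^i=H\alpha(Y_i)$ depend only on $q$, and $\nabla_X(HY_i)=U^iX$ for $X\in N$. It follows that $\nabla$ is flat on the leaves. By the lemma, $H$ is an affine function on each leaf. Let $p_1,p_2$ be the leafwise affine coordinates with $p=0$ and $\partial_{p_i}=Y_i$ on $\Delta$. Then
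\begin{equation}\label{norm}
H=1+U^1p_1+U^2p_2,\qquad H\grad q_i=\partial_{p_i}+U^i\,(p_1\partial_{p_1}+p_2\partial_{p_2}).
\end{equation}
We regard $U=U^1\partial_{q_1}+U^2\partial_{q_2}$ as a vector field on $\Delta$. It corresponds to $H\alpha$ under $TM/N\cong N^*$.

\section{A primitive of the volume form}

For a section $A$ of $N$ with $\alpha(A)=1$ we put
$$V_A=\tfrac16\bigl(4A+\nabla_AA-(\dv A)A\bigr),\qquad \beta_A=\iota_{V_A}\vol .$$

\begin{pro}\label{prim}
We have $d\beta_A=\vol$. If $B\in\Gamma(N)$ and $\alpha(B)=0$, then
$$6(\beta_{A+B}-\beta_A)=d(\iota_A\iota_B\vol).$$
\end{pro}

\begin{proof}
Lemma~\ref{gs} gives $\alpha(\nabla_XA)=\alpha(X)$ for $X\in N$. So $\nabla A$ acts on the line $\ker\alpha$ by some function $c$, and on $N/\ker\alpha$ by $1$. By \eqref{eig} its eigenvalues are $c,1,0,1$. Now \eqref{boch} yields
$$6\dv V_A=4(c+2)+(c^2+2)-(c+2)^2=6 .$$
Similarly, $\nabla B$ maps $N$ into $\ker\alpha$ and has trace zero on $TM/N$, so $\nabla_BB=(\dv B)B$. Using $\nabla_BA=cB$ and $\dv A=c+2$ we find
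$$6(V_{A+B}-V_A)=2B+\nabla_AB-(\dv B)A=[A,B]+(\dv A)B-(\dv B)A .$$
The second claim follows from Cartan's formula.
\end{proof}

\section{The zeros of the expansion}

In this section and the next, $M$ is compact, $g$ and $N$ are analytic, and we suppose that $\alpha\not\equiv0$. We shall deduce that $M$ has volume zero. After passing to a double cover we may assume that $N$ is oriented.

\subsection{Singular leaves}
Let $\mathcal Z$ be the zero set of $\alpha$. The ideal generated by the components of $\alpha$ is locally $(U^1,U^2)$, and by analyticity no germ of $U$ is zero. At a point of $\mathcal Z$, taken as the origin of $\Delta$, write $U=fU_0$, where $f$ is the greatest common divisor of $U^1$ and $U^2$.

The zeros of $U_0$ and the singular points of the reduced curve $f=0$ are isolated. So at all other points near the origin the ideal is generated by a power of a coordinate function. The set of points of $M$ where this fails is closed, saturated and transversally discrete. It is therefore a finite union of compact leaves, which we call \emph{singular}.

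A singular leaf $\Sigma$ is a closed oriented affine surface, hence a torus by Benz\'ecri's theorem \cite{Be}. On $\Sigma$ we have $\nabla=D$. So the linear holonomy of its affine structure is dual to the linear holonomy of the foliation. We distinguish three types:
\begin{enumerate}
\item[I.] $f(0)\ne0$;
\item[II.] $f(0)=0$ and some holonomy germ of $\Sigma$ has Jacobian $\neq1$ at $0$;
\item[III.] $f(0)=0$ and all holonomy germs of $\Sigma$ have Jacobian $1$ at $0$.
\end{enumerate}

\begin{lem}\label{nc}
At a leaf of type II, $f$ is a monomial times a unit in suitable real-analytic coordinates.
\end{lem}

\begin{proof}
Let $\gamma$ be a holonomy germ with Jacobian $\ne1$. Since $H=1$ along $\Sigma$, we have $\gamma_*U=uU$ with $u(0)=1$. The semisimple part $\gamma_s$ of the formal Jordan decomposition of $\gamma$ also preserves the module $\R[[q]]U$. Hence it fixes a generator $U'$ of this module.

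Take formal coordinates in which $\gamma_s$ is diagonal, and let $\ell_1,\ell_2$ be the logarithms of the moduli of its eigenvalues. Replacing $\gamma$ by its inverse and reordering, we may assume $\ell_1>0$ and $|\ell_2|\le\ell_1$. A term $q_1^jq_2^k\partial_{q_i}$ can occur in $U'$ only if $j\ell_1+k\ell_2=\ell_i$.

If $\ell_2=\ell_1$, then $U'$ is linear, so $df(0)\neq0$. Otherwise the eigenvalues are real and we take the coordinates real. If $0<\ell_2<\ell_1$, then
$$U'=(c_1q_1+c_2q_2^k)\partial_{q_1}+c_3q_2\partial_{q_2},$$
so either $df(0)\ne0$ or $f$ divides a power of $q_2$. If $\ell_2\le0$, the monomials in each component of $U'$ are totally ordered by divisibility. A non-zero component is then a monomial times a unit, and so is its divisor $f$.

In all cases the reduced curve $f=0$ is smooth or has an ordinary double point with real tangents. The lemma follows.
\end{proof}

\subsection{The volume as a residue}
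We define local functions $\varphi$ on a neighbourhood $O$ of $\mathcal Z$ which agree on overlaps up to nowhere vanishing smooth factors. A leaf of type I is a component of $\mathcal Z$ and has trivial normal bundle. Near it, let $\varphi$ be a smooth function without critical points which vanishes on the leaf. Elsewhere put $\varphi=f$. By Lemma~\ref{nc}, outside the leaves of type III the function $\varphi$ is locally a monomial times a unit. We call a form \emph{meromorphic} if locally it becomes smooth after multiplication by a power of $\varphi$.

By the Nullstellensatz, some power of $\varphi$ is locally a combination of $U^1,U^2$ with smooth coefficients. So the equation $\alpha(A)=1$ has local meromorphic solutions near $\mathcal Z$, and smooth ones off $\mathcal Z$. A partition of unity gives a solution $A$ on $M$ which is meromorphic in $O$ and smooth outside a compact subset of $O$.

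Choose a function $w$ on $O$ which is locally $|\varphi|$ times a positive smooth function. Atiyah's theorem \cite{At} says that the complex powers of a non-negative, non-zero analytic function extend to a meromorphic family of distributions on $\mathbb C$. Hence, for a compactly supported meromorphic 4-form $\Omega$ on $O$, the integral $\int w^z\Omega$ extends meromorphically from large $\operatorname{Re}z$ to $\mathbb C$.

On the real line the distribution $|x|^zx^{-k}$, $k\in\mathbb Z$, is holomorphic at $z=0$, because the poles coming from the two half-lines cancel. Thus $\int w^z\Omega$ is holomorphic at $0$ if the support of $\Omega$ misses the leaves of type III. For a fixed order of the poles, its residue at $0$ is therefore a distribution in the numerator of $\Omega$, supported on these leaves. In particular it depends only on the Taylor series of the numerator along them.

For a compactly supported meromorphic 3-form $\beta$ on $O$ we define
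\begin{equation}\label{R}
\mathcal R(\beta)=-\res_{z=0}\int w^z\,d\log w\wedge\beta=\res_{z=0}\frac1z\int w^z\,d\beta .
\end{equation}
The two expressions agree by Stokes' theorem for large $\operatorname{Re}z$. If $d\beta$ is smooth, then $\mathcal R(\beta)=\int d\beta$.

For a leaf $\Sigma$ of type III put $\mathcal R_\Sigma(\beta)=\mathcal R(\chi_\Sigma\beta)$, where $\chi_\Sigma$ is a cut-off function equal to $1$ near $\Sigma$ and supported close to it. By Borel's lemma and the remarks above, $\mathcal R_\Sigma$ is a linear functional on the formal meromorphic 3-forms along $\Sigma$.

Let $\chi\in C_c^\infty(O)$ be equal to $1$ near the singularities of $A$. Then $(1-\chi)\beta_A$ and $d(\chi\beta_A)$ are smooth, and Proposition~\ref{prim} gives
\begin{equation}\label{volume}
\int_M\vol=\int d(\chi\beta_A)=\sum_{\Sigma\text{ of type III}}\mathcal R_\Sigma(\beta_A).
\end{equation}

\section{Leaves with unimodular holonomy}

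We fix a leaf $\Sigma$ of type III and show that $\mathcal R_\Sigma(\beta_A)=0$ for a suitable choice of $w$ near $\Sigma$.

\subsection{A formal torus action}

\begin{lem}\label{torus}
There are formal coordinates $(t,q)\in\R^2/\mathbb Z^2\times(\R^2,0)$ along $\Sigma=\{q=0\}$, with $\Delta=\{t=0\}$, in which $N$ and the map $X\mapsto X^\flat$ on $N$ are invariant under translations in $t$.
\end{lem}

\begin{proof}
Fried, Goldman and Hirsch \cite{FGH} proved that a compact affine manifold with nilpotent holonomy and parallel volume is complete, and that its holonomy group is a lattice in a simply transitive group of affine maps with unipotent linear parts. This applies to $\Sigma$.

Continue the coordinates $(p,q)$ of \eqref{norm} along the universal cover $\widetilde\Sigma$, which $p$ identifies with $\R^2$. The deck transformations have the form
$$(p,q)\mapsto(L(q)p+c(q),\gamma(q)).$$
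They act unipotently on the polynomials in $p$ of bounded degree with coefficients in $\R[[q]]/(q)^n$, for every $n$. So two generators of $\pi_1\Sigma$ have commuting logarithms $\xi_1,\xi_2$, which are formal vector fields. The maps $\Phi_t=\exp(t_1\xi_1+t_2\xi_2)$ have the same form as the deck transformations, and they are polynomial in $t$ to each order in $q$.

By \eqref{norm}, the operator $u(q)\mapsto\grad u$ is polynomial in $p$ to each order in $q$. Its equivariance under $\Phi_t$ is thus a set of polynomial conditions on $t$. They hold on $\mathbb Z^2$, hence on $\R^2$. Since the $\Phi_t$ act simply transitively on $\widetilde\Sigma$, the map $(t,q)\mapsto\Phi_t(0,q)$ gives the required coordinates.
\end{proof}

In the new coordinates $q$ need not be a first integral. The distribution $N$ is spanned by commuting fields $X_i=\partial_{t_i}+Q_i$, where $Q_1,Q_2$ are formal vector fields in $q$ vanishing at $0$. The restrictions $b_i$ of $X_i^\flat$ to $t=\mathrm{const}$ form a coframe in $q$. We put
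$$a=b_1\wedge b_2,\quad db_i=e_i\,a,\quad \alpha_i=\alpha(X_i)=b_i(U),\quad \sigma=b_2(Q_1)-b_1(Q_2).$$
Up to sign, $\vol=dt_1\wedge dt_2\wedge a$. Under the correspondence $X_j\leftrightarrow b_j$ the operator $D_{X_i}$ becomes $\Lie_{Q_i}$. So Lemma~\ref{gs} and \eqref{D} read
\begin{equation}\label{sys}
[Q_1,Q_2]=0,\qquad [Q_i,U]=-\alpha_iU,\qquad \Lie_{Q_1}b_2-\Lie_{Q_2}b_1=2\iota_Ua .
\end{equation}
By Cartan's formula the last equation is equivalent to
\begin{equation}\label{sig}
d\sigma=\iota_{2U-e_2Q_1+e_1Q_2}\,a .
\end{equation}
These equations keep their form under constant linear changes of $(X_1,X_2)$.

Let $K$ be the fraction field of $\R[[q]]$. The proof of Proposition~\ref{prim} is algebraic, so it applies to every $A\in KX_1+KX_2$ with $\alpha(A)=1$. Writing $V_A=v_1X_1+v_2X_2$, we have
\begin{equation}\label{beta}
\pm\beta_A=dt_1\wedge dt_2\wedge\Psi_A+(v_1dt_2-v_2dt_1)\wedge a,\qquad \Psi_A=\iota_{v_1Q_1+v_2Q_2}\,a .
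\end{equation}
Thus $d\Psi_A=a$, and a change of $A$ adds to $\Psi_A$ the differential of an element of $K$.

A \emph{branch} $C$ is a formal curve $f_C=0$ with $f_C\in\mathbb C[[q]]$ irreducible. It is \emph{real} if it is invariant under complex conjugation. A non-zero real linear combination of $b_1,b_2$ has exactly one integral branch, which is real.

Every closed formal meromorphic 1-form is the sum of a combination of the forms $df_C/f_C$, with constant coefficients, and the differential of a formal meromorphic function. Only the polar branches of the form occur as poles (\cite{CM} in the convergent case, \cite{Th} in the formal case). Therefore
\begin{equation}\label{dec}
\Psi_A=\Psi_0+\sum_C\lambda_C\frac{df_C}{f_C}+dG,
\end{equation}
where $\Psi_0$ is a primitive of $a$ without poles. The residues $\lambda_C$ do not depend on $A$. Since $f(0)=0$, a power of $f$ lies in $(\alpha_1,\alpha_2)$, and we can choose $A$ with poles only along $f=0$. So $\lambda_C=0$ unless $f_C$ divides $f$.

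We shall use the following test:
\begin{itemize}
\item[$(*)$] if a vector field $\xi$ is regular along $C$ and not tangent to $C$, and $\Psi_A(\xi)$ is regular along $C$, then $\lambda_C=0$.
\end{itemize}
Indeed, a pole of $G$ along $C$ would give $\xi(G)$ a pole of order at least two. So $G$ is regular along $C$, and then $\lambda_C=0$.

\subsection{The residues}
If $Q_1=hU$ with $0\ne h\in K$, then $[Q_i,Q_1]=0$ and \eqref{sys} give
\begin{equation}\label{h}
Q_i(h)=\alpha_ih=b_i(Q_1),\qquad U(h)=b_1(U).
\end{equation}
Note also that if $f_C$ divides $f$, then
\begin{equation}\label{tan}
Q_1,Q_2\text{ are tangent to }C,\qquad \sigma|_C=0 .
\end{equation}
The first assertion holds because $Q_i$ preserves the ideal $(U^1,U^2)$, by \eqref{sys}. Then \eqref{sig} shows that $\sigma$ is constant on $C$, and $\sigma(0)=0$.

\begin{lem}\label{poles}
If $Q_1=hU$ with $0\neq h\in K$, then every polar branch of $h$ is real.
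\end{lem}

\begin{proof}
Suppose that $h=uf_C^{-k}$, where $k\ge1$, $C$ is not real and $u$ has neither a zero nor a pole along $C$.

\emph{Step 1: $C$ is an integral branch of $b_2-\kappa b_1$ for a non-real constant $\kappa$.}
Write $Q_i=f_C^mT_i$ with $m$ maximal. Then $U$ vanishes along $C$ to order at least $m+1$, and by \eqref{sig} and \eqref{tan} so does $\sigma$. By \eqref{h}, the $T_i$ are tangent to $C$ and $T_i(f_C)/f_C=T_i(u)/(ku)$ on $C$. Hence on $C$ we have
$$0=f_C^{-2m}[Q_1,Q_2]=[T_1,T_2]+\frac m{ku}\bigl(T_1(u)T_2-T_2(u)T_1\bigr)=[T_1,T_2].$$
Commuting vector fields on a curve have a constant ratio, so $T_i|_C=c_iT$ with $T\neq0$ and constants $(c_1,c_2)\ne(0,0)$. Since $\sigma/f_C^m$ vanishes on $C$, the branch is integral for $c_1b_2-c_2b_1$. As $C$ is not real, $\kappa=c_2/c_1$ is finite and not real.

\emph{Step 2: initial forms.}
Replace $X_2$ by $X_2-\kappa X_1$. Choose complex formal coordinates $x,y$ such that $b_1=dx$ at the origin and $b_2=(1+\cdots)\,dy$. Then $C=\{y=0\}$. Give $x$ and $y$ the weights $1$ and $s\ge1$, with the induced weights on forms and vector fields. Let $\nu$ denote the weighted order, and let $\hat h$ be the initial form of $h$, a weighted homogeneous rational function. We claim that \emph{if $\hat h$ has a pole along $y=0$, then it is a Laurent monomial.}

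Put $n=\min(\nu(Q_1)-1,\nu(Q_2)-s)$. Then $\nu(\sigma)\ge n+1+s$, and \eqref{sig} gives $\nu(U)\ge n$. Let $\widetilde Q_1,\widetilde Q_2,\widetilde U,\tilde\sigma$ be the components of weights $n+1$, $n+s$, $n$, $n+1+s$, respectively. They satisfy
$$\tilde\sigma=dy(\widetilde Q_1)-dx(\widetilde Q_2),\qquad d\tilde\sigma=2\iota_{\widetilde U}(dx\wedge dy),\qquad[\widetilde Q_1,\widetilde Q_2]=0 .$$

Suppose that $\widetilde U\ne0$, so that $\nu(h)\ge1$. If $\nu(h)>1$, then \eqref{h} gives $dx(\widetilde U)=0$. So $\tilde\sigma$ depends only on $x$ and $\widetilde U=cx^l\partial_y$. Since $\hat h\widetilde U$ is polynomial, $\hat h$ has no pole along $y=0$. If $\nu(h)=1$, then \eqref{h} shows that $\hat h-x$ is a first integral of $\widetilde U$. Contracting $d(\hat h-x)\wedge d\tilde\sigma=0$ with the weighted Euler field, we get
$$(\hat h-x)\,d\tilde\sigma=\nu(\tilde\sigma)\,\tilde\sigma\,d(\hat h-x).$$
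As $\tilde\sigma$ is a polynomial of positive weight, $\hat h$ again has no pole.

Hence $\widetilde U=0$ and $\tilde\sigma=0$, and \eqref{h} gives $\widetilde Q_i(\hat h)=0$. Let $\mu=-\hat h_x/\hat h_y$ be the slope of the level curves of $\hat h$. Both $\widetilde Q_i$ are multiples of $\partial_x+\mu\partial_y$, and $\tilde\sigma=0$ means that $\widetilde Q_2=\mu\widetilde Q_1$. Thus $\widetilde Q_1\ne0$ and $\widetilde Q_1(\mu)=0$, so the level curves consist of straight lines. Exactly one of these lines passes through a general point, so they form a pencil. By homogeneity its centre is at infinity or at the origin.

If the centre is at infinity, the lines are parallel to $y=0$, so $\hat h$ depends only on $y$ and is a monomial. If it is the origin, then $\mu=y/x$ and $\hat h$ is a function of $y/x$, hence a monomial when $s>1$. When $s=1$ we have $\nu(h)=0$, and the next term of \eqref{sig} says that the radial field
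$$\bigl(2/\hat h-e_2(0)+e_1(0)\,y/x\bigr)\widetilde Q_1$$
has a homogeneous polynomial Hamiltonian. By Euler's identity it vanishes. The pole along $y=0$ then forces $\hat h=cx/y$. The claim is proved.

\emph{Step 3: variation of the weight.}
As a function of $s\geq1$, the order $\nu(h)$ is continuous and piecewise linear with finitely many corners. Its right derivative is the order of $\hat h$ along $y=0$, and its left derivative is the degree of $\hat h$ in $y$. For large $s$ the slope is $-k$. By the claim there is no corner at which the right derivative is negative, so the slope is $-k$ throughout. At $s=1$ we obtain $\hat h=cx^ly^{-k}$. But here $\hat h$ is the lowest homogeneous part of the real function $h$. So it also has a pole along the line conjugate to $y=0$, which is neither $y=0$ nor $x=0$. This is a contradiction.
\end{proof}

\begin{pro}\label{res}
If the branch $C$ is not real, then $\lambda_C=0$.
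\end{pro}

\begin{proof}
We may assume that $f_C$ divides $f$, so that \eqref{tan} holds. There are three cases.

\emph{Case 1: $Q_1,Q_2$ are linearly dependent over $\R$.}
We may assume $Q_2=0$. Then \eqref{sys} gives $\alpha_2=0$ and $\Lie_{Q_1}b_2=2\alpha_1b_2$. Write $b_2=u\,dy$ with $u$ a unit. It follows that $Q_1(y)=v(y)$ for a series $v$, and $\sigma=uv(y)$. Since $C$ is not real, $y$ is not constant on $C$, and \eqref{tan} forces $v=0$. So $Q_1$ lies in $\ker b_2$, and $\Psi_A$ annihilates this line field by \eqref{beta}. Now $(*)$ applies.

\emph{Case 2: $Q_1\ne0$ and $Q_2=\kappa Q_1$ with $\kappa\in K\setminus\R$.}
From \eqref{sys} we get $Q_1(\kappa)=0$ and $U(\kappa)Q_1=(\alpha_2-\kappa\alpha_1)U$. If $U$ and $Q_1$ were independent, $\kappa$ would be constant. Hence $Q_1=hU$, $U(\kappa)=0$, $\alpha_2=\kappa\alpha_1$ and $\sigma=0$. Now \eqref{sig} gives
\begin{equation}\label{he}
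2/h=e_2-\kappa e_1 .
\end{equation}
Take $A=X_1/\alpha_1$ and define $\gamma_i$ by $b_1\wedge\Lie_{Q_i}b_1=\gamma_ia$. By \eqref{sys} we have $b_1\wedge\Lie_{Q_1}b_2=(\gamma_2+2\alpha_1)a$. Since $\nabla_{X_1}X_1=D_{X_1}X_1$ and $\Lie_{Q_1}a=(\dv X_1)a$, we find
$$6V_A=\alpha_1^{-2}(\gamma_1X_2-\gamma_2X_1)+2\alpha_1^{-1}X_1 .$$
Write $d\kappa=\kappa'(b_2-\kappa b_1)$. Then $\gamma_2=\kappa\gamma_1+h\alpha_1\kappa'$ and $\iota_{Q_1}a=h\alpha_1(b_2-\kappa b_1)$, so
\begin{equation}\label{psi}
6\Psi_A=-h^2d\kappa+2h(b_2-\kappa b_1).
\end{equation}

Suppose that $\lambda_C\ne0$. The form $\Psi_A$ annihilates the Hamiltonian field of $\kappa$. By $(*)$, $\kappa$ has a constant value $\kappa_0\in\mathbb C\cup\{\infty\}$ on $C$. Then $C$ is integral for $b_2-\kappa_0b_1$ (for $b_1$ if $\kappa_0=\infty$), so $\kappa_0$ is finite and not real. By \eqref{psi}, $h$ has a pole along $C$. This contradicts Lemma~\ref{poles}.

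\emph{Case 3: $Q_1,Q_2$ are linearly independent over $K$.}
Write $U=c_1Q_1+c_2Q_2$. By \eqref{sys} we have $Q_i(c_j)=-\alpha_ic_j$, so the ratio $c_1:c_2$ is a real constant. We may thus assume $Q_1=hU$. By Lemma~\ref{poles}, $h$ is regular along $C$. Let $\tau_1,\tau_2$ be the closed meromorphic forms dual to $Q_1,Q_2$. From \eqref{h} we get
$$dh-b_1=\sigma\tau_2 .$$
The right-hand side is therefore regular along $C$, and it pulls back to zero on $C$. If $\tau_2$ is regular along $C$, this follows from \eqref{tan}. If $\tau_2=f_C^{-l}\omega$ has a pole of order $l\ge1$, then $\sigma f_C^{-l}$ is regular, and $d\tau_2=0$ gives $df_C\wedge\omega=0$ on $C$. As $C$ is not integral for $b_1$, we conclude that $h$ is not constant on $C$.

Write $\tau_1=y_1b_1+y_2b_2$ and $Y=y_1X_1+y_2X_2$. Since $\Lie_{Q_i}\tau_1=0$, the field $Y$ is $D$-parallel, and $\alpha(Y)=\tau_1(U)=1/h$. For $A=hY$, formula \eqref{ric} gives $V_A=A/3$. Using \eqref{h} we obtain
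$$3\,dh\wedge\Psi_A=h\sum_iy_iQ_i(h)\,a=h\,\tau_1(Q_1)\,a=h\,a .$$
So $(*)$ applies to the Hamiltonian field of $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{one}}
One implication was noted after \eqref{ric}. For the other, suppose that $\alpha\not\equiv0$, and let $\Sigma$ be a leaf of type III.

By \eqref{tan}, the flows of $Q_1,Q_2$ preserve $f$ and each of its factors up to units. So the Taylor series along $\Sigma$ of each local function $\varphi$ is $f(q)$ times a unit. Using Borel's lemma and a partition of unity, we rescale these functions to a single smooth $\varphi$ near $\Sigma$ with Taylor series $f(q)$, and we take $w=|\varphi|$ there. In the same way each real branch $C$ of $f$ gives a smooth factor $\varphi_C$ of $\varphi$ with Taylor series $f_C(q)$. We also realize $t_1,t_2$ by smooth circle-valued functions.

The functional $\mathcal R_\Sigma$ vanishes on the following forms.
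\begin{enumerate}
\item[i)] Smooth forms, by \eqref{R} and Stokes' theorem.
\item[ii)] Differentials of meromorphic 2-forms $\eta$. Indeed, $\mathcal R_\Sigma(d\eta)=\mathcal R(d(\chi_\Sigma\eta))=0$.
\item[iii)] Forms $v\,dt_i\wedge a$ with $v\in\R[[q]][1/f]$. Their product with $d\log w$ has zero Taylor series.
\item[iv)] Forms $d\log|\varphi_C|\wedge dt_1\wedge dt_2$ with $C$ real.
\end{enumerate}
To see iv), note that by \eqref{R} we have to evaluate
$$\int w^z\,d\chi_\Sigma\wedge d\log|\varphi_C|\wedge dt_1\wedge dt_2$$
at $z=0$. On the support of $d\chi_\Sigma$ the set $\varphi=0$ is a smooth hypersurface, and $\varphi_C$ has only simple zeros. So the value is the principal value of the integral. This is the pairing of the exact current $d\log|\varphi_C|$ with a closed compactly supported form, and it is zero.

By ii) and Proposition~\ref{prim}, we may compute $\mathcal R_\Sigma(\beta_A)$ with a formal $A$ whose coefficients lie in $\R[[q]][1/f]$. By \eqref{beta}, \eqref{dec} and Proposition~\ref{res}, $\beta_A$ is then a linear combination of forms of the kinds i)--iv). Hence $\mathcal R_\Sigma(\beta_A)=0$ for every leaf of type III. Now \eqref{volume} gives $\int_M\vol=0$, which is absurd. Therefore $\alpha\equiv0$. \hfill$\Box$

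\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{ein}}
Condition a) says that $\Ric$ vanishes on $T^+M$ and on $T^-M$. Each of b) and c) says that both expansions vanish. So Theorem~\ref{main} follows from Theorem~\ref{one}.

If $\Ric=cg$, then $N$ is parallel by Theorem~\ref{one}. We conclude as is usual for compact paraK\"ahler Einstein spaces. The 2-form $r=\tr(R|_N)$ is the curvature of a real line bundle, so it is exact. Pair symmetry gives $R(X,Y)=0$ for $X,Y\in N$, and the Bianchi identity gives $R(Y,Z)X=R(X,Z)Y$. Taking the trace over $Y\in N$, we get $r(X,Z)=\Ric(X,Z)=c\,g(X,Z)$ for $X\in N$ and $Z\in TM$. Thus $r\wedge r=\pm2c^2\vol$, and integration yields $c=0$. \hfill$\Box$

\section{Examples}

We show that none of the hypotheses of Theorem~\ref{one} can be dropped. Let $N$ be parallel for a metric $g_0$, and let $g=u^{-2}g_0$. The formulas for a conformal change give
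\begin{equation}\label{conf}
\alpha=-d\log u|_N,\qquad \Ric|_{N\times N}=2u^{-1}\nabla^{g_0}du|_{N\times N}.
\end{equation}

\subsection{Proof of Theorem~\ref{smooth}}
Let $(r,t,x,y)$ be the coordinates on $\R^4/\mathbb Z^4$. Choose a smooth periodic function $v(r)\not\equiv0$ supported in $(\frac14,\frac12)+\mathbb Z$, and a smooth periodic function $u(r)>0$ with $u'=1$ on the support of $v$. Put
$$g_0=2\,dt\,(dr-v\,dt)+2\,dx\,dy,\qquad X=\partial_t+v\partial_r,\qquad N=\operatorname{span}(X,\partial_x).$$
The metric $g_0$ is a product of two Lorentz tori, and $N$ is a sum of null line fields of the factors. So $N$ is totally null and $g_0$-parallel. We have $\nabla^{g_0}_XX=v'X$, whence
$$\nabla^{g_0}du(X,X)=v(vu')'-v'vu'=v^2u''=0 .$$
The other components of the Hessian on $N$ vanish as well. By \eqref{conf}, the Ricci tensor of $g=u^{-2}g_0$ vanishes on $N$, while $\alpha(X)=-v/u\not\equiv0$. \hfill$\Box$

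\begin{example}
Compactness is needed. The metric $x_1^{-2}(dx_1dy_1+dx_2dy_2)$ on $\{x_1>0\}$ is Ricci flat. It is paraHermitian for the splitting into $x$- and $y$-directions, and by \eqref{conf} it is not paraK\"ahler.
\end{example}

\begin{example}
Condition a) of Theorem~\ref{main} cannot be weakened to $(\delta W^+)^-=0$. The locally homogeneous structures on Kodaira-Thurston surfaces in \cite[Theorem 1.3]{IZ} are compact, analytic and conformally flat, and their Lee form is not exact. Corollary~\ref{ein} shows that their conformal classes contain no analytic Einstein metric.
\end{example}

\begin{example}
The results fail in dimension six. Let $\mathfrak h$ be the 3-dimensional Heisenberg algebra. The natural pairing on $\mathfrak h\ltimes\mathfrak h^*$ defines a bi-invariant neutral metric on a nilpotent group, and it descends to a compact quotient. The metric is Ricci flat because the Killing form vanishes. The null subalgebras $\mathfrak h$ and $\mathfrak h^*$ define a paraHermitian structure. It is not paraK\"ahler, since $\nabla_XY=\frac12[X,Y]$ and $0\ne[\mathfrak h^*,\mathfrak h]\subset\mathfrak h^*$.
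\end{example}

For smooth structures on a compact manifold, Proposition~\ref{prim} still shows that the expansion has a zero. Whether a smooth compact paraHermitian Einstein 4-manifold must be paraK\"ahler remains open.

\begin{thebibliography}{99}

\bibitem{AG} V. Apostolov, P. Gauduchon, \emph{The Riemannian Goldberg-Sachs theorem}, Int. J. Math. \textbf{8} (1997), 421--439.

\bibitem{At} M.F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem{Be} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France \textbf{88} (1960), 229--332.

\bibitem{CM} D. Cerveau, J.-F. Mattei, \emph{Formes int\'egrables holomorphes singuli\`eres}, Ast\'erisque \textbf{97} (1982).

\bibitem{FGH} D. Fried, W. Goldman, M.W. Hirsch, \emph{Affine manifolds with nilpotent holonomy}, Comment. Math. Helv. \textbf{56} (1981), 487--523.

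\bibitem{GH} W. Goldman, M.W. Hirsch, \emph{The radiance obstruction and parallel forms on affine manifolds}, Trans. Amer. Math. Soc. \textbf{286} (1984), 629--649.

\bibitem{GHN} A.R. Gover, C.D. Hill, P. Nurowski, \emph{Sharp version of the Goldberg-Sachs theorem}, arXiv:0911.3364.

\bibitem{IZ} S. Ivanov, S. Zamkovoy, \emph{ParaHermitian and paraquaternionic manifolds}, Differential Geom. Appl. \textbf{23} (2005), 205--234, arXiv:math/0310415.

\bibitem{LM} P.R. Law, Y. Matsushita, \emph{Algebraically special, real alpha-geometries}, arXiv:0808.2082.

\bibitem{Le} C. LeBrun, \emph{On Einstein, Hermitian 4-manifolds}, J. Differential Geom. \textbf{90} (2012), 277--302.

\bibitem{PR} J.F. Pleba\'nski, I. Robinson, \emph{Left-degenerate vacuum metrics}, Phys. Rev. Lett. \textbf{37} (1976), 493--495.

\bibitem{Th} O. Thom, \emph{D\'ecomposition en \'el\'ements simples des formes m\'eromorphes formelles ferm\'ees}, arXiv:1812.07551.

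\end{thebibliography}

\end{document}
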